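# The Andersen–Masbaum–Ueno theorem from the lantern relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andersen, Masbaum and Ueno proved that the quantum $SU(n)$ representations of $M(0,4)$ determine the Nielsen–Thurston type and the stretching factor of a mapping class. We give a short proof that does not compute these representations. It uses the eigenvalues of Dehn twists, the lantern relation and the Cayley–Hamilton theorem. The same argument gives their results on infinite order and on limits of eigenvalues.

## 1. Introduction

Let $M=M(0,4)$ be the mapping class group of a sphere $\Sigma$ with four marked points, which may be permuted. Each $\phi\in M$ has exactly one Nielsen–Thurston type: periodic, reducible of infinite order, or pseudo-Anosov.

Fix $n\ge2$. For each level $k\ge 2$ put
$$r=k+n,\qquad q=e^{2\pi i/r}.$$
Let $\rho_k:M\to PGL_2(\mathbb C)$ be the quantum $SU(n)$ representation considered in [AMU] and recalled in §2.

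Applying a field automorphism of $\mathbb C$ to matrix entries gives a *version* of $\rho_k$ at another primitive $r$-th root of unity $q'$. For $n=2$ we also count as versions the skein-theoretic representations of [BHMV] at primitive $4r$-th roots $\zeta$, with $q'=\zeta^4$. Field automorphisms permute the versions.

For $X\in PGL_2(\mathbb C)$ write $\tau(X)=(\operatorname{tr}X)^2/\det X$.

**Theorem.** *Let $\phi\in M$.*

**(a)** *There is a polynomial $F$ such that*
$$\tau\big(\rho_k(\phi)^{12}\big)=F(q+q^{-1})\qquad\text{for all }k\ge2 .$$
*Any infinite set of levels determines $F$, and:*

- *$\phi$ is periodic if and only if $F$ is the constant $4$;*
- *$\phi$ is reducible of infinite order if and only if $F$ is nonconstant and $F(-2)=4$;*
- *$\phi$ is pseudo-Anosov if and only if $F(-2)>4$. Its stretching factor $\lambda>1$ is then determined by $F(-2)=(\lambda^{12}+\lambda^{-12})^2$.*

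**(b)** *Let $\phi$ be pseudo-Anosov, and let $\rho_k'$ be versions at roots $q_k'\to-1$. Scale the matrix of $\rho'_k(\phi)$ so that $|\det|=1$. For large $k$ it has exactly one eigenvalue of modulus greater than $1$, and this modulus tends to $\lambda$.*

**(c)** *If $\phi$ is pseudo-Anosov, then $\rho_k(\phi)$ has infinite order for all large $k$. Otherwise it has finite order for all $k$. This holds in every version.*

Part (a) is an explicit form of the main theorem of [AMU], their Theorem 1.2. Parts (b) and (c) for $n=2$ give their Corollary 1.3. Their matrices have determinant $\pm1$, so finite order in $GL_2$ and in $PGL_2$ are equivalent for them.

### Previous proofs

The simplest earlier proof I know is the original one. It has five steps.

1. It imports the explicit monodromy matrices of the Knizhnik–Zamolodchikov (KZ) equation, computed in [TK, K].
2. It changes basis to remove a pole at $q=-1$.
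3. It uses a presentation of $M$ to build a representation over a ring of Laurent polynomials.
4. It determines the extension $1\to(\mathbb Z/2)^2\to M\to PSL_2(\mathbb Z)\to1$, and matches the quotient map with the specialization $q=-1$.
5. For (b) and (c), it computes the matrices again by skein theory, as Masbaum [M] had done for one element.

One can replace steps 1–3 by quoting the identification of $\rho_k$ with a Burau representation (see [FK, EJ]). That identification then carries the work.

Later papers extend the result. Egsgaard and Jørgensen [EJ] treat more marked points, for all $n$, and Santharoubane [S] treats higher colours for $n=2$. Both construct explicit isomorphisms with homological representations. Andersen [A] detects the type on closed surfaces using Toeplitz operators. Detcherry [D] proves infinite order at large prime levels in the derived subgroup of the Johnson kernel.

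### What is new

The contribution is the proof. It needs no KZ monodromy computation, skein computation, change of basis, presentation of $M$, or description of $M$ as an extension. It rests on one observation:

> The pure subgroup of $M$ is generated by two Dehn twists. Both in the quantum representation and in the linear action on the pillowcase, they are represented by matrices $A,B\in SL_2(\mathbb C)$ with $\operatorname{tr}A=\operatorname{tr}B=\operatorname{tr}AB$. The common trace is $q+q^{-1}$ in the first case and $-2$ in the second.

The ideas of extrapolating to $q=-1$, and of choosing roots of unity near $-1$, come from [AMU]. The pillowcase model is classical. Lemma 1 below is a special case of the Fricke–Vogt theorem (see [G]). It is the trace form of Riemann's rigidity of the hypergeometric equation; for the relation between rigidity and KZ equations see [Be]. Applying the lantern relation to twist eigenvalues goes back to Vafa [V].

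## 2. Definitions and standard facts

Add a fifth point $\infty$ to $\Sigma$, and choose a tangent direction at each of the five points. The ribbon braid group $RB_4$ consists of the mapping classes that preserve these data and fix $\infty$. A curve *encloses* the marked points on its side away from $\infty$. Dehn twists about curves enclosing equally many points are conjugate in $RB_4$.

Besides the Nielsen–Thurston classification, we use three textbook facts.

**(M1)** The pure subgroup of $M$ is generated by the twists about two curves with geometric intersection number $2$ [FM, §4.2].

**(M2)** *The lantern relation* [FM, §5.1]. For two such curves $\alpha,\beta$ in a disc with three holes, there is a third curve $\gamma$ around two holes such that $t_\alpha t_\beta t_\gamma$ is the product of the four boundary twists.

**(M3)** The kernel of the surjection $RB_4\to M$ is generated by twists about curves enclosing one, three or four points. Indeed, forgetting the tangent directions kills the twists around the five points [FM, §3.6]. By the Birman exact sequence [FM, §4.2], forgetting $\infty$ then kills the subgroup generated by pushes of $\infty$ around single marked points. Each such push is a quotient of two twists, about curves enclosing one and three points.

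### The quantum representation

Label the four marked points by the Young diagram $(1)$, and label $\infty$ by the dual of $(2,2)$. Columns of height $n$ are ignored, so the last label is trivial when $n=2$. The level $k$ theory gives a vector space with a linear action of $RB_4$.

We use only its standard description by factorization and the fusion rule "add one box" [TUY; BK, Chs. 3, 5, 7].

**(Q)** The space has a basis indexed by the chains of diagrams
$$(1)=\nu_1\subset\nu_2\subset\nu_3\subset\nu_4=(2,2),\qquad |\nu_j|=j .$$
The twist about the standard curve enclosing the first $j$ points multiplies the basis vector by $\theta_{\nu_j}$. Here $\theta_\nu=e^{\pi i\,c(\nu)/r}$, where the Casimir number of a diagram with rows $\ell_1,\ell_2,\dots$ is
$$c(\nu)=\sum_i \ell_i(\ell_i+n+1-2i)-|\nu|^2/n .$$

The opposite convention for twists replaces $q$ by $q^{-1}$, which affects nothing below.

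There are two chains: $\nu_2$ is $(2)$ or $(1,1)$, and $\nu_3=(2,1)$. So the space has dimension $2$, and twists about curves enclosing one, three or four points act as scalars. By (M3), the projective action descends to $M$. This is $\rho_k$.

For the skein-theoretic versions, (Q) holds with the twist coefficients $\theta_{(1,1)}=\theta_{(2,2)}=1$, $\theta_{(1)}=\theta_{(2,1)}=-\zeta^3$ and $\theta_{(2)}=\zeta^8$ [BHMV].

### The pillowcase

Identify $\Sigma$ with $(\mathbb R^2/\mathbb Z^2)/\pm1$, marked at the four half-integer points, so that $\infty$ lies close to a marked point. Use coordinates $(s,t)$ on $\mathbb R^2$.

Let $\alpha,\beta$ be the images of the lines $t=\frac14$ and $s=\frac14$. They have geometric intersection number $2$. Let $a,b\in M$ be the twists about them.

## 3. The proof

Call $(A,B)$ an **$x$-pair** if $A,B\in SL_2(\mathbb C)$ and
$$\operatorname{tr}A=\operatorname{tr}B=\operatorname{tr}AB=x .$$

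**Lemma 1.** *For each word $w$ in two letters and their inverses there is $P_w\in\mathbb Z[x]$ such that $\operatorname{tr}w(A,B)=P_w(x)$ for every $x\in\mathbb C$ and every $x$-pair $(A,B)$.*

*Proof.* Cayley–Hamilton gives $X^{-1}=x-X$ for $X=A,B,AB$. This eliminates inverses from $w$. It also gives $(x-B)(x-A)=x-AB$, and hence the rules
$$A^2=xA-1,\qquad B^2=xB-1,\qquad BA=-AB+xA+xB+x-x^2 .$$
Each term produced by a rule is shorter or has an $A$ moved to the left. So the rules reduce $w$ to a $\mathbb Z[x]$-linear combination of $1,A,B,AB$, whose traces are $2,x,x,x$. ∎

**Lemma 2.** *The elements $\rho_k(a),\rho_k(b)$ are represented by a $(q+q^{-1})$-pair. The same holds in every version, with $q'$ in place of $q$.*

*Proof.* The Casimir numbers of $(1)$, $(2)$, $(1,1)$, $(2,1)$ are
$$n-\tfrac1n,\qquad 2n-\tfrac4n+2,\qquad 2n-\tfrac4n-2,\qquad 3n-\tfrac9n .$$
With $\mu=e^{2\pi i(n-2/n)/r}$, this gives
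$$\theta_{(2)}=\mu q,\qquad \theta_{(1,1)}=\mu q^{-1},\qquad \theta_{(1)}^3\,\theta_{(2,1)}=\mu^3. \tag{1}$$

Remove a small disc containing $\infty$ and the nearby marked point. The remaining disc contains $\alpha$, $\beta$ and three marked points, so (M2) provides a curve $\gamma$. Let $A,B,C$ be the operators of $t_\alpha,t_\beta,t_\gamma$, each divided by $\mu$.

By (Q) and (1), each of $A,B,C$ has eigenvalues $q$ and $q^{-1}$. The lantern relation reads
$$\mu^3ABC=\theta_{(1)}^3\,\theta_{(2,1)}\,I=\mu^3I .$$
Thus $AB=C^{-1}$ also has trace $q+q^{-1}$.

The conclusion is preserved by field automorphisms. In the skein-theoretic versions, (1) holds with both $\mu$ and $q$ replaced by $\zeta^4$, so the same argument applies. ∎

The group $SL_2(\mathbb Z)$ acts linearly on the pillowcase, with $-I$ acting trivially. Put
$$A_0=-\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad B_0=-\begin{pmatrix}1&0\\-2&1\end{pmatrix},\qquad\text{so that}\quad A_0B_0=\begin{pmatrix}-3&2\\-2&1\end{pmatrix}.$$
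This is a $(-2)$-pair.

Cutting $\Sigma$ along the arcs $t=0$ and $t=\frac12$ gives the annulus $(\mathbb R/\mathbb Z)\times[0,\frac12]$, on which $(s,t)\mapsto(s+2t,t)$ is one full twist. With the orientation chosen accordingly, $A_0$ therefore represents $a$. Its conjugate by a quarter turn is $B_0$, which represents $b$.

**Lemma 3.** *Let $\psi=w(a,b)$. One of the following holds.*

1. *$|P_w(-2)|=2$, and $\psi$ is conjugate in $M$ to $a^m$ for some $m\in\mathbb Z$.*
2. *$|P_w(-2)|=\Lambda+\Lambda^{-1}$ with $\Lambda>1$, and $\psi$ is pseudo-Anosov with stretching factor $\Lambda$.*

*Proof.* The class $\psi$ is represented by $H=w(A_0,B_0)$, whose trace is $P_w(-2)$. The $2$-pair $(I,I)$ gives $P_w(2)=2$. Hence $P_w(-2)\equiv2\pmod 4$, and $|\operatorname{tr}H|\ge2$.

Suppose $|\operatorname{tr}H|=2$. Then $H$ has a primitive integer eigenvector, so it is conjugate in $SL_2(\mathbb Z)$ to $\pm\left(\begin{smallmatrix}1&j\\0&1\end{smallmatrix}\right)$. Since $H\equiv I \pmod 2$, the integer $j$ is even. So $\psi$ is conjugate to $a^{j/2}$.

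Suppose $|\operatorname{tr}H|>2$. Then $H$ has real eigenvalues of moduli $\Lambda^{\pm1}$ with $\Lambda>1$. The lines parallel to its two eigenvectors descend to transverse measured foliations of $\Sigma$, with one prong at each marked point. The map $H$ preserves both foliations and scales their measures by $\Lambda^{\pm1}$. This is the definition of a pseudo-Anosov map with stretching factor $\Lambda$. ∎

**Proof of the Theorem.** Since $S_4$ has exponent $12$, the class $\psi=\phi^{12}$ is pure. Each of the three types passes to positive powers, so $\phi$ and $\psi$ have the same type. In the pseudo-Anosov case $\Lambda=\lambda^{12}$. By (M1), write $\psi=w(a,b)$.

**(a)** Put $F=P_w^2$. Lemmas 1 and 2 give $\tau(\rho_k(\psi))=F(q+q^{-1})$. The numbers $q+q^{-1}=2\cos(2\pi/r)$ are distinct, so infinitely many levels determine $F$. By Lemma 3 there are three cases.

- If $\psi=1$, then $F$ is the constant $4$.
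- If $\psi$ is conjugate to $a^m$ with $m\neq0$, it is reducible of infinite order, and $F(-2)=4$. Also $F(q+q^{-1})=(q^m+q^{-m})^2\ne4$ for $r>2|m|$, so $F$ is nonconstant.
- If $\psi$ is pseudo-Anosov, then $F(-2)=(\Lambda+\Lambda^{-1})^2>4$.

The three conclusions about $F$ are mutually exclusive, which proves (a).

**(b)** Let $X_k$ be the scaled matrix of $\rho'_k(\phi)$. By Lemmas 1 and 2, $X_k^{12}$ is a scalar of modulus $1$ times a matrix in $SL_2(\mathbb C)$ with trace
$$P_w(q_k'+1/q_k')\ \longrightarrow\ P_w(-2)=\pm(\lambda^{12}+\lambda^{-12}).$$
So the moduli of the two eigenvalues of $X_k$ tend to $\lambda$ and $\lambda^{-1}$.

**(c)** Suppose $\phi$ is not pseudo-Anosov. Then $\rho_k(\phi)^{12}$ is conjugate to a power of the class of the matrix $A$ in Lemma 2. This matrix has the distinct eigenvalues $q^{\pm1}$, so $A^r=I$. The same argument applies in every version.

Suppose $\phi$ is pseudo-Anosov. Let $j$ be $(r-1)/2$, $r/2-1$ or $r/2-2$, according as $r$ is odd, $0\bmod4$ or $2\bmod 4$. Then $j$ is prime to $r$, and $q^j\to-1$. A field automorphism carries any given version to a version at $q^j$. By (b), for large $k$ the image of $\phi$ there has eigenvalues of different moduli, so it has infinite order in $PGL_2(\mathbb C)$. Field automorphisms preserve orders, which proves (c). ∎

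## 4. Remarks

**Periodic classes that are reducible.** Some conventions allow a periodic class to be called reducible. The representations detect this too, by a criterion like Andersen's [A]. A class $\phi$ preserves an essential curve $\gamma$ if and only if the pure class $[\phi,t_\gamma]=t_{\phi(\gamma)}t_\gamma^{-1}$ is trivial. The three cases in the proof of (a) apply to any pure class, and show that it is trivial if and only if all the $\rho_k$ kill it. So $\phi$ preserves $\gamma$ if and only if $\rho_k(\phi)$ commutes with $\rho_k(t_\gamma)$ for all $k$.

**An example.** For Masbaum's element $a^{-1}b$ [M], we get $P_w=\operatorname{tr}\big((x-A)B\big)=x^2-x$. Its normalized quantum trace is $q^2-q+2-q^{-1}+q^{-2}$. Since $P_w(-2)=6$, its stretching factor is $3+2\sqrt2$.

**A check on conventions.** The proof does not use the matrices in [AMU], but Lemma 2 agrees with them. In both of their constructions, the first two braid generators act, up to a scalar, by matrices $X,Y$ of trace $q-1$ and determinant $-q$, with $\operatorname{tr}XY=-q$. Cayley–Hamilton gives $\operatorname{tr}X^2=\operatorname{tr}Y^2=q^2+1$ and $\operatorname{tr}X^2Y^2=q^3+q$. So $(X^2/q,\,Y^2/q)$ is a $(q+q^{-1})$-pair.
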